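# Right-angled Coxeter groups with locally $n$-connected boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in terms of the nerve, for a CAT(0) boundary of a right-angled Coxeter group to be locally $n$-connected, and we determine when it is also $n$-connected. This answers a question of Dranishnikov for right-angled groups. For $n=0$ it shows that the virtual factor separators of Mihalik, Ruane and Tschantz are the only obstruction to local connectedness.

**Mathematics Subject Classification (2020).** 20F55; 20F65, 20F67, 54F35.

## Introduction.

The problem list [K] contains a question of Dranishnikov: which conditions on the diagram of a Coxeter group make its boundary $n$-connected and locally $n$-connected? We answer it for all right-angled groups, all $n$, and all geometric actions on CAT(0) spaces. We begin with local connectedness (Theorem 1), for which the terminology already exists. The general result (Theorem 2) needs one more definition.

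Throughout, $(W,S)$ is a right-angled Coxeter system with $S$ finite and nonempty, and $L$ is its nerve. We assume that no vertex of $L$ is adjacent to all the others. This costs nothing, since such vertices generate a finite direct factor. We fix a proper CAT(0) space $X$ on which $W$ acts properly and cocompactly by isometries. For $C\subset S$, we write $L-C$ for the full subcomplex spanned by $S\setminus C$.

Following [MRT], a set $C\subset S$ is a *virtual factor separator* if $L-C$ is disconnected and there is $D\subset C$ such that

- each vertex of $C\setminus D$ is adjacent to all other vertices of $C$, and
- some two distinct nonadjacent vertices outside $D$ are adjacent to all vertices of $D$.

**Theorem 1.** *Suppose that $L$ is not a suspension. Then $\partial X$ is locally connected if and only if $L$ has no virtual factor separator.*

For one-ended groups, necessity is due to Mihalik, Ruane and Tschantz [MRT], building on [MR]. They proved sufficiency when, in addition, no separating set generates a product of two infinite special subgroups. Camp and Mihalik [CM] proved it for groups without 3-flats. To our knowledge the general case has remained open.

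A space is *locally $n$-connected* if each neighbourhood $U$ of each point contains a neighbourhood $V$ of that point such that all maps $S^j\to V$ with $j\le n$ are null-homotopic in $U$.

**Definition.**

1. A set $C\subset S$ is a *screen* if there is a vertex $s\notin C$ such that the set $\sigma$ of vertices of $C$ not adjacent to $s$ is nonempty, and each vertex of $\sigma$ is adjacent to all other vertices of $C$.
2. The nerve $L$ is *$n$-unseparable* if $L-C$ is $n$-connected for every screen $C$.

The vertex set of any nonempty simplex is a screen. Every nerve is $(-1)$-unseparable, where $(-1)$-connected means nonempty.

**Theorem 2.** *Let $n\ge0$.*

1. *$\partial X$ is locally $n$-connected if and only if $L$ is $n$-unseparable.*
2. *$\partial X$ is $n$-connected and locally $n$-connected if and only if $L$ is $n$-connected and $n$-unseparable.*

**Remarks.**

1. These properties are therefore independent of $X$, although the boundary of a CAT(0) group is in general not unique [CK].
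2. Since $\partial X$ is finite dimensional [Sw], it is an absolute neighbourhood retract if and only if $L-C$ is contractible for every screen $C$.
3. If $W$ is hyperbolic, the screens are just the nonempty simplices. Complements of simplices govern connectivity at infinity of Coxeter groups, by Davis and Meier [DM], and conditions of this kind were used for hyperbolic boundaries by Dranishnikov [Dr]. Local connectedness is known for all one-ended hyperbolic groups, by work originating in [BeM]. For groups with isolated flats it was characterized in [HR]. We know of no earlier characterization for $n\ge1$ that covers non-hyperbolic right-angled groups.
4. We do not treat Coxeter groups that are not right-angled.

Our criterion resembles, and takes its name from, the idea of Świątkowski [Ś] of reading the local topology of the boundary from "unseparability" of the nerve by a specified family of full subcomplexes, using convexity of special subgroups. There the family detects local cut points of hyperbolic boundaries. Here, unseparability by screens lets us push complexes towards infinity while keeping them behind a chosen wall. The pushing is combinatorial Morse theory as in [BB] and [BMM], and it plays the role of the filters of [MRT] and [CM].

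The difficulty is that a pushed complex may drift sideways in product regions. The main new step is Proposition 2.4, which bounds the drift at a polynomial rate by induction on the number of generators used.

Section 1 constructs the elementary pushes, and Section 2 controls the drift. Section 3 deduces the theorems. The appendix proves the facts we need to compare the geometry of $X$ with the combinatorics of $W$.

## 1. Walls, screens and rising homotopies.

Let $\Sigma$ be the Davis cube complex of $(W,S)$, with vertex set $W$ (see [Da]). Let $\Sigma'$ be its full subcomplex on $W\setminus\{1\}$, and let $|w|$ denote word length. Constants implicit in $O(\cdot)$ depend only on the action of $W$ on $X$ and on a fixed base point $z\in X$.

Each wall of $\Sigma$ has a *label* in $S$. Let $P(y)$ be the set of walls separating $1$ from $y$. Write $h<h'$, and say that $h'$ lies *above* $h$, if $h$ separates $1$ from $h'$. Write $x\le y$ if $P(x)\subset P(y)$, and then put $P(x,y)=P(y)\setminus P(x)$. We use the following standard facts freely.

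- Two distinct walls of $P(y)$ either cross or are comparable. Crossing walls have adjacent labels. If $h<h'$ with no wall between them, their labels are distinct and nonadjacent.
- The sets $P(x)$ with $x\le y$ are exactly the downward closed subsets of $P(y)$. The labels of $P(x,y)$ are the letters of a reduced word for $x^{-1}y$.
- The maximal walls of $P(y)$ are dual to the edges descending from $y$. Their labels span a simplex.

In particular, if $x\le y$ and the walls $h\in P(x)$, $h'\in P(x,y)$ have equal or nonadjacent labels, then $h<h'$.

The *bottom* of a cube is its vertex nearest to $1$. The *position* $[p]$ of a point $p\in\Sigma$ is the bottom of the smallest cube containing $p$. On the open star of a vertex, positions differ by at most $2|S|$ in the word metric. A homotopy $\gamma_\tau:K\to\Sigma'$ is *rising* if $[\gamma_\tau(k)]\ge[\gamma_0(k)]$ for all $k$ and $\tau$. Concatenations of rising homotopies are rising. A rising homotopy remains so if we stop it at a time depending continuously on $k$.

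For $s\in S$, the walls of $P(y)$ labelled $s$ form a chain. Let $a_s(y)$ be the second highest of them. If there are fewer than two, let $a_s(y)$ be a formal symbol lying below all walls. Note that $a_s(y)$ is nondecreasing in $y$.

For a cube $Q\subset\Sigma'$ with bottom $y$, let $Y_s(Q)$ be the full subcomplex on
$$\{y'\ge y:\ \text{each wall of }P(y,y')\text{ crosses }Q\text{ or lies above }a_s(y)\}.$$
It contains $Q$, and it contains $Y_s(Q')$ for each face $Q'$ of $Q$.

**1.1 Lemma.** *For each vertex $y'$ of $Y_s(Q)$ there is a screen $C$ such that the cubes of $Y_s(Q)$ with bottom $y'$ correspond to the simplices of $L-C$.*

**Proof:** Let $C$ consist of the labels of the edges at $y'$ which descend or leave $Y_s(Q)$. We must show that $C$ is a screen. If $a=a_s(y)$ is the formal symbol, then $C$ spans a nonempty simplex and we are done.

Otherwise $a$ is not maximal in $P(y')$. Choose walls $a\le h^-<h^+$, with $h^+$ maximal in $P(y')$ and with no wall between $h^-$ and $h^+$. Their labels $s^-$ and $s^+$ are distinct and nonadjacent, and $s^+\in C$. The edge at $y'$ labelled $s^-$ ascends, and its wall lies above $h^+$. Hence $s^-\notin C$.

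Let $t\in C$ be nonadjacent to $s^-$, and let $h$ be the wall at $y'$ labelled $t$. Then $h>h^-\ge a$, so the edge labelled $t$ descends. Thus $t$ is adjacent to all other descending labels. The wall of an ascending edge leaving $Y_s(Q)$ is not above $a$. So it is not above $h$, and it crosses $h$. Therefore $t$ is adjacent to all other vertices of $C$. ∎

Until Lemma 3.3 we assume that $n\ge-1$ and that $L$ is $n$-unseparable. The letter $K$ denotes a finite simplicial complex of dimension at most $n+1$.

**1.2 Lemma.** *For each $s\in S$, each map $\gamma:K\to\Sigma'$ has a rising homotopy $\gamma_\tau$, $\tau\in[0,1]$, with the following property. Let $Q$ be the smallest cube containing $\gamma(k)$, and let $y$ be its bottom. Then the track of $k$ lies in $Y_s(Q)$, within distance $O(1)$ of $y$, and $P(y,[\gamma_1(k)])$ has more than $|S|$ walls.*

We call this an *elementary $s$-homotopy*.

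**Proof:** By cellular approximation, keeping each point in its smallest closed cube, we may assume that $\gamma$ maps into the $(n+1)$-skeleton. It is then enough to homotope the inclusion of this skeleton.

Let $B(Q)\subset Y_s(Q)$ be spanned by the vertices $y'$ with $|y'|\le|y|+(\dim Q+2)|S|$. Let $B^+(Q)\subset B(Q)$ be spanned by those with $|y'|>|y|+|S|$. Both complexes decrease when $Q$ is replaced by a face.

We recover $B(Q)$ from $B^+(Q)$ by adding the missing vertices in order of decreasing length. By Lemma 1.1, each addition attaches a cone along a copy of some $L-C$, with $C$ a screen. Thus the pair $(B(Q),B^+(Q))$ is $(n+1)$-connected. By induction on the dimension of cubes, we obtain a homotopy which moves each $Q$ within $B(Q)$ into $B^+(Q)$. ∎

## 2. Control of the drift.

Put $\|w\|=d_X(z,wz)$. For $x,y\in W$ define the *gain* and the *excess* by
$$g(x,y)=\|y\|-\|x\|,\qquad e(x,y)=\|x^{-1}y\|-g(x,y).$$
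Gain is additive, excess is subadditive, and $0\le e(x,y)\le2\|x^{-1}y\|$. We want rising homotopies whose excess is much smaller than their gain. We will repeatedly use Proposition A.1 of the appendix.

For $T\subset S$, let $W_T=W_{T_1}\times\dots\times W_{T_c}$ be the decomposition into irreducible factors. Let $T_i^\perp$ be the set of vertices outside $T_i$ adjacent to all of $T_i$. Let $\rho_i:W\to W_{T_i}$ be the retraction killing the other generators. Put
$$\delta(x,y)=\big(\|\rho_1(x^{-1}y)\|,\dots,\|\rho_c(x^{-1}y)\|\big)\in\mathbb R^c.$$
This vector is a Lipschitz function of $x$ and $y$. For $y\in xW_T$, Proposition A.1(4) gives $\|x^{-1}y\|=|\delta(x,y)|_2+O(1)$, where $|\cdot|_2$ is the euclidean norm. By Proposition A.1(3),
$$\delta_i(x,y')\ge\delta_i(x,y)-O(1)\quad\text{whenever } x\le y\le y'\in xW_T.\tag{1}$$

**2.1 Definition.** Let $x\le y\in xW_T$. A *$T$-window* for $(x,y)$ is a chain $x\le u_0\le\dots\le u_l\le y$ such that each *layer* $P(u_{j-1},u_j)$ contains every label from $T$. Its *size* is $|u_0^{-1}u_l|$. Its *tail* is the least number of times a label from $T$ occurs in $P(u_l,y)$.

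Beyond a window, the distance to $z$ is essentially a convex function of $\delta$.

**2.2 Lemma.** *Suppose that $(x,y)$ has a $T$-window with $l\ge2|S|+1$ layers and size at most $m$. Put $Z=\{y'\in xW_T:y'\ge u_l\}$.*

1. *If a wall of $P(x)$ lies below some wall of $P(x,y)$, then it lies below some wall of $P(x,u_l)$.*
2. *There is a convex $O(1)$-Lipschitz function $F:\mathbb R^c\to\mathbb R$ such that $\|y'\|=F(\delta(x,y'))+O(m)$ for all $y'\in Z$.*

**Proof:** Merging layers, assume that $l=2|S|+1$. For each $i$ choose a wall $h_i$ in the middle layer with label in $T_i$. Any two letters of $T_i$ are joined by a sequence of at most $|S|$ letters of $T_i$ with consecutive terms nonadjacent. Realizing such sequences in successive layers, we obtain:

- (a) each wall of $P(u_0)$ with label outside $T_i^\perp$ lies below $h_i$;
- (b) for $y'\in Z$, each wall of $P(u_l,y')$ with label in $T_i$ lies above $h_i$.

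For assertion 1, join the two walls by an unrefinable chain. Its first member outside $P(x)$ has label in some $T_i$. The preceding member then has label outside $T_i^\perp$, so it lies below $h_i$ by (a).

For assertion 2, write $y'\in Z$ as $u_0w_1\cdots w_c$ with $w_i\in W_{T_i}$, and put $t_i(y')=\|w_i\|$. Fix $i$. By Proposition A.1(2), the geodesic $[z,y'z]$ passes within $O(1)$ of $pz$, where $p\le y'$ and $h_i$ is maximal in $P(p)$. By (a), we have $p^{-1}y'=ab$ with $a\in W_{T_i}$ and $b\in W_{T_i^\perp}$. By (a) and (b), we have $w_i=a_0a$ with $|a_0|\le m$.

Suppose that $y''\in Z$ is obtained from $y'$ by replacing $w_i$ with $w_i''$. Then $p^{-1}y''=a_0^{-1}w_i''b$, and Proposition A.1(4) gives
$$\|y''\|\le\|p\|+\|p^{-1}y''\|\le\|y'\|+|t_i(y'')-t_i(y')|+O(m).$$
We may interchange $y'$ and $y''$, and we may change the coordinates one at a time. Thus, for all $y',y''\in Z$,
$$\big|\,\|y''\|-\|y'\|\,\big|\le\sum_i|t_i(y'')-t_i(y')|+O(m).\tag{2}$$

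Every letter of $T$ occurs more than once in a reduced word of $W_T$. Hence each $T_i$ contains distinct nonadjacent letters $s_i,s_i'$. Order them so that $u_ls_i\ge u_l$. By the Flat Torus Theorem ([BH], II.7.1), the commuting elements $s_is_i'$ act by translations on a flat in $X$. Let $b_i$ be their translation vectors, and let $o$ be a point of the flat. Only finitely many choices are involved, so we may assume that $d_X(o,z)$ and $|b_i|_2$ are $O(1)$. The function
$$F_0(t)=d_X\Big(z,\ u_l\big(o+\sum_i t_i\,b_i/|b_i|_2\big)\Big)$$
is convex and $O(1)$-Lipschitz.

For $n_i\ge0$, the vertex $y'=u_l\prod_i(s_is_i')^{n_i}$ lies in $Z$ and has $t_i(y')=n_i|b_i|_2+O(m)$. So it satisfies $\|y'\|=F_0(t(y'))+O(m)$. By (2), this equality holds on all of $Z$.

It remains to show that $\delta(x,y')=\delta(x,u_0)+t(y')+O(m)$, since then $F$ can be taken to be a translate of $F_0$. Put $v_i=\rho_i(x^{-1}u_0)$, so that $\rho_i(x^{-1}y')=v_iw_i$. As in (a) and (b), some wall of $P(v_i,v_iw_i)$ lies above all of $P(v_i)$ and below all but at most $m$ walls of $P(v_i,v_iw_i)$. By Proposition A.1(2), the geodesic $[z,v_iw_iz]$ passes within $O(m)$ of $v_iz$, as required. ∎

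For $M\le\|y\|$, consider the point of $[z,yz]$ at distance $M$ from $yz$. By Proposition A.1(1), it lies within $O(1)$ of $pz$ for some $p\le y$. Define the *velocity*
$$v(x,y)=\frac{\delta(x,y)-\delta(x,p)}{M}.$$
By convexity of the metric, changing $p$, or moving $x$ and $y$ by $O(1)$, changes $v(x,y)$ by $O(1/M)$.

**2.3 Lemma.** *Let $M$ be larger than a suitable constant. Suppose that $(x,y)$ has a $T$-window with at least $2|S|+1$ layers, size at most $m$ and tail at least $M^2$. Suppose also that all but at most $|S|$ walls of $P(x)$ lie below walls of $P(x,y)$. Then the coordinates of $v=v(x,y)$ are at least $-O(1/M)$, and $|v|_2\le1+O(1/M)$.*

*Moreover, if $\lambda\ge0$, $y\le y'\in xW_T$ and $\delta(x,y')=\delta(x,y)+\lambda v+O(1+\lambda/M)$, then*
$$g(y,y')\ge\lambda-O(m+\lambda m/M),\qquad e(x,y')\le e(x,y)+O(m+\lambda m/M).$$

**Proof:** Let $p$ be as in the definition of $v$. We have $|p^{-1}y|=O(M)<M^2$, so $P(p)$ contains a wall of $P(u_l,y)$ with each label from $T$. Hence it contains $P(x,u_l)$. By Lemma 2.2(1), it contains all but at most $|S|$ walls of $P(x)$. Thus the vertex $y^-\le y$ with $P(y^-)=P(p)\cup P(x)$ lies in $Z$, within distance $|S|$ of $p$.

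It follows that $\delta(x,y^-)=\delta(x,y)-Mv+O(1)$, and that both $\|(y^-)^{-1}y\|$ and $g(y^-,y)$ equal $M+O(1)$. The bounds on $v$ now follow from (1), the triangle inequality and Proposition A.1(4).

Write $\delta=\delta(x,y)$. Lemma 2.2(2) gives $F(\delta)-F(\delta-Mv)\ge M-O(m)$. By convexity,
$$F(\delta+\lambda v)-F(\delta)\ge\lambda-O(\lambda m/M).$$
Another application of Lemma 2.2(2) gives the estimate for the gain. The estimate for the excess follows, because $\|x^{-1}y'\|\le\|x^{-1}y\|+\lambda+O(1+\lambda/M)$. ∎

Call a pair $(x,y)$ *$\varepsilon$-straight* if $g(x,y)\ge1$ and $e(x,y)\le\varepsilon\, g(x,y)$.

**2.4 Proposition.** *For each $r\in\{0,\dots,|S|\}$ there is $\beta_r\ge1$ with the following property. For $0<\varepsilon\le1/2$, each map $\gamma:K\to\Sigma'$ has a rising homotopy $\gamma_\tau$, $\tau\in[0,1]$, such that for each $k\in K$, with $x=[\gamma(k)]$:*

1. *all positions $[\gamma_\tau(k)]$ lie within word distance $\varepsilon^{-\beta_r}$ of $x$;*
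2. *either $(x,[\gamma_1(k)])$ is $\varepsilon$-straight, or more than $r$ different labels occur in $P(x,[\gamma_1(k)])$.*

**Proof:** For $r=0$ take any elementary homotopy. Assume the statement for some $r<|S|$. Put $\eta=\varepsilon/C_1$, where $C_1$ is a large constant, and set
$$\mu=\eta^{-\beta_r},\qquad \theta=\eta/\mu,\qquad l=6|S|+1,\qquad m=4l\mu/\theta,$$
$$M=m/\eta,\qquad N=\lceil4M^2/\theta\rceil,\qquad \Lambda=N\mu/\eta.$$
The implicit constants below do not depend on $C_1$.

The homotopy has three stages. They move positions by $O(\Lambda)$ in total, which is bounded by a fixed power of $1/\varepsilon$. This gives assertion 1. Call $k$ *thin* if at most $r+1$ labels occur between its initial position $x=x(k)$ and its position after all three stages. Assertion 2 needs checking only for thin $k$.

*Stage 1.* Apply an elementary $s$-homotopy for each $s\in S$ in turn. A cube is crossed by at most $|S|$ walls, so the $s$-homotopy adds a wall above $a_s(x)$. Consequently, for every later position $y$:

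$(*)$ all but at most $|S|$ walls of $P(x)$ lie below walls of $P(x,y)$.

*Stage 2.* Apply the inductive hypothesis $N$ times in succession, with parameter $\eta$. Let $y=y(k)$ be the resulting position. Call one of these $N$ rounds *bad* for $k$ if the positions at its beginning and end do not form an $\eta$-straight pair.

Suppose that at most $\theta N$ rounds are bad. Together with Stage 1, they have total length $O(\eta N)$. Additivity of gain and subadditivity of excess then give
$$g(x,y)\ge N/4,\qquad e(x,y)=O(\eta)\,g(x,y).\tag{3}$$

For $T\subset S$ with $r+1$ elements, let $A_T$ be the set of those $k$ for which $y\in xW_T$ and $(x,y)$ has a $T$-window with $l$ layers, size at most $m$ and tail at least $2M^2$.

We claim that a thin $k$ with more than $\theta N$ bad rounds lies in some $A_T$. Each bad round uses more than $r$ labels. So exactly $r+1$ labels occur in $P(x,y)$, and every bad round uses all of them. The first half of the bad rounds contains at least $\theta N/(4l)$ disjoint groups of $l$ successive bad rounds. One such group spans at most $4l/\theta$ rounds. It gives a window with $l$ layers and size at most $m$. The second half of the bad rounds gives a tail of at least $\theta N/2\ge2M^2$. This proves the claim.

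*Stage 3.* Choose a finite open cover of $K$ on whose members both $x(k)$ and $y(k)$ vary by at most $2|S|$. Let $\{\varphi_U\}$ be a subordinate partition of unity. Fix $T$ with $r+1$ elements. For each member $U$ meeting $A_T$, take the velocity $v(x,y)$ at some point of $U\cap A_T$, and replace its negative coordinates by $0$. Call the result $v_U$. Summing over these $U$ only, define continuous functions
$$\lambda_T=\Lambda\sum_U\varphi_U,\qquad b_T=\Lambda\sum_U\varphi_Uv_U.$$
Note that $\lambda_T=\Lambda$ on $A_T$.

Suppose that $k$ is thin and $\lambda_T(k)>0$. Take a window $(u_j')$ as in the definition of $A_T$, for a point of $A_T$ lying in a common member of the cover with $k$. Define $u_j$ by
$$P(u_j)=\big(P(u_j')\cap P(y)\big)\cup P(x).$$
The layers and the tail lose at most $4|S|$ walls in total, and gain none. So all labels from $T$ occur in $P(x,y)$. Since $k$ is thin, no other label occurs at any stage, and in particular $T$ is determined by $k$. Merging the damaged layers with intact ones gives a $T$-window for $(x,y)$ with at least $2|S|+1$ layers, size at most $m$ and tail at least $M^2$. In view of $(*)$, Lemma 2.3 applies to $(x,y)$. Moreover,
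$$b_T(k)=\lambda_T(k)\,v(x,y)+O(\lambda_T(k)/M).\tag{4}$$

We now treat all pairs $(T,i)$ in turn, where $T_i$ is a factor of $T$. Choose $s\in T_i$. Let $\Delta(k)$ be the amount by which $\delta_i(x,\cdot)$, evaluated at the current position, has increased since we began treating $(T,i)$. Let $b(k)\ge0$ be the $i$-th coordinate of $b_T(k)$.

The function $\Delta$ has local oscillation $O(1)$. Hence there are a constant $C_0$ and a continuous function $\chi:K\to[0,1]$ which equals $0$ where $\Delta\ge b$ and equals $1$ where $\Delta<b-C_0$. Apply an elementary $s$-homotopy, stopped at time $\chi(k)$. Repeat this step $\lceil C_2\Lambda\rceil$ times, choosing $\chi$ anew each time, where $C_2$ is a large constant. Points with $\lambda_T=0$ do not move.

Let $k$ be thin with $\lambda_T(k)>0$. Each wall added while treating $(T,i)$ either crosses the smallest cube containing the point at the start of this treatment, or lies above $a_s(y)$. This follows by induction on the steps, since every wall crossing $Y_s(Q)$ crosses $Q$ or lies above the corresponding wall $a_s$.

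There are at most $|S|$ walls of the first kind. Since $a_s(y)\in P(x,y)$, an unrefinable chain from $a_s(y)$ to a wall of the second kind has all its labels in $T$. Consecutive labels are nonadjacent, so they all lie in $T_i$. Thus the coordinates of $\delta$ other than $\delta_i$ change by $O(1)$.

At all times $\Delta\le b+O(1)$, and so $\delta_i=O(\Lambda)$. Each step with $\chi(k)=1$ adds a wall. For $C_2$ large, some step must therefore have $\chi(k)<1$, and at that step $\Delta\ge b-C_0$. By (1), we end with $\Delta=b+O(1)$.

*Conclusion.* Let $k$ be thin, with final position $y'$. Let $\lambda$ be the only nonzero number among the $\lambda_T(k)$, or $0$ if there is none. If $\lambda=0$ then $y'=y$. Otherwise $\delta(x,y')=\delta(x,y)+b_T(k)+O(1)$. In both cases, by (4) and Lemma 2.3,
$$g(x,y')\ge g(x,y)+\lambda-O(m+\eta\lambda),\qquad e(x,y')\le e(x,y)+O(m+\eta\lambda).$$
Recall that $m\le\eta N\le\eta\Lambda$. If $k$ lies in no $A_T$, then (3) holds by the claim. If $k\in A_T$, then $\lambda=\Lambda$, while $|g(x,y)|$ and $e(x,y)$ are $O(N\mu)=O(\eta\Lambda)$. In either case $g(x,y')\ge1$ and $e(x,y')=O(\eta)\,g(x,y')$. For $C_1$ large, the pair $(x,y')$ is $\varepsilon$-straight. ∎

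## 3. Passing to the boundary and completion of the proofs.

Extend $w\mapsto wz$ to a continuous quasi-isometry $\Phi:\Sigma\to X$, and choose a continuous quasi-inverse $\Psi$. Both can be built by geodesic interpolation, since both spaces are CAT(0). For $p\in\Sigma$ put $\|p\|=d_X(z,\Phi p)$. Let $\pi_R$ be the radial retraction of $\overline X=X\cup\partial X$ onto the closed $R$-ball about $z$. We abbreviate $\pi_R\Phi p$ to $\pi_Rp$.

**3.1 Lemma.** *There are $\alpha>0$ and $H_0$ with the following property. Let $H\ge H_0$, and let $\gamma:K\to\Sigma'$ satisfy $\|\gamma\|\ge H$. Then $\gamma$ has a rising homotopy $\gamma_\tau$, stationary where $\|\gamma\|\ge3H$, such that $\|\gamma_\tau\|\ge H/2$, $\|\gamma_1\|\ge2H$, and*
$$d_X\big(\pi_R\gamma_\tau(k),\pi_R\gamma(k)\big)=O(RH^{-\alpha})\quad\text{for all }R\le H/2.$$

**Proof:** Put $\beta=\beta_{|S|}$ and $\varepsilon=H^{-1/(2\beta)}$. Concatenate $\lceil3H\rceil$ homotopies given by Proposition 2.4 with $r=|S|$. Call the result $\zeta_\tau$, $\tau\in[0,1]$. Every round is $\varepsilon$-straight and moves positions by at most $\sqrt H$.

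Put $G(k,\tau)=\|\zeta_\tau(k)\|-\|\gamma(k)\|$. The function $\tau+\max_{\tau'\le\tau}G(k,\tau')$ is continuous and strictly increasing in $\tau$. It equals $G(k,\tau)+O(\sqrt H)$, and it exceeds $2H$ at $\tau=1$. Stop $\zeta$ when this function reaches $\max(0,3H-\|\gamma(k)\|)$. For large $H$, all assertions except the last follow at once.

Let $p=\Phi\gamma(k)$ and $p'=\Phi\gamma_\tau(k)$. Put $a=d_X(z,p)$, $a'=d_X(z,p')$ and $d=d_X(p,p')$. By subadditivity of the excess,
$$e:=d-(a'-a)=O(\varepsilon H+\sqrt H)=O(\varepsilon H).$$
The comparison angle $\omega$ at $z$ satisfies
$$4aa'\sin^2(\omega/2)=d^2-(a'-a)^2\le2e(a+a').$$
Hence $\sin^2(\omega/2)\le e/\min(a,a')=O(\varepsilon)$. By the CAT(0) inequality, $d_X(\pi_Rp,\pi_Rp')\le2R\sin(\omega/2)$. Take $\alpha=1/(4\beta)$. ∎

**3.2 Proposition.** *Let $K_0\subset K$ be a subcomplex, possibly empty, and let $\gamma:K\setminus K_0\to\Sigma'$ satisfy $\|\gamma\|\ge H\ge H_0$. Suppose that $\Phi\gamma$ extends continuously to $K$ by a map $f:K_0\to\partial X$. Then $\gamma$ has a rising homotopy $\gamma_\tau$, $\tau\in[0,\infty)$, such that $\Phi\gamma_\tau$, extended by $f$, converges uniformly to a continuous map $\gamma_\infty:K\to\partial X$. Moreover,*
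$$d_X\big(\pi_R\gamma_\infty(k),\pi_R\gamma(k)\big)=O(RH^{-\alpha})\quad\text{for }R\le H/2.$$

**Proof:** Apply Lemma 3.1 successively with $H,2H,4H,\dots$. At the step with parameter $2^jH$, the set where the current map has norm at most $3\cdot2^jH$ is compact in $K\setminus K_0$. We apply the lemma on a compact polyhedral neighbourhood of this set, and keep the rest fixed.

For each $R$, the late steps change the composition with $\pi_R$ by $O(R(2^jH)^{-\alpha})$. These bounds are summable. Since $\overline X$ is the inverse limit of the balls under the retractions $\pi_R$, the proposition follows. ∎

We now drop the standing assumption on $L$. For $Z\subset W$, let $\partial Z\subset\partial X$ be the limit set of $Zz$. Let $\Sigma-Z$ be the full subcomplex on $W\setminus Z$.

**3.3 Lemma.** *Let $\gamma_\tau:S^j\to\Sigma$, $\tau\in[0,\infty)$, be a homotopy such that $\Phi\gamma_\tau$ converges uniformly to a null-homotopic map $S^j\to\partial X\setminus\partial Z$. Then $\gamma_\tau$ is null-homotopic in $\Sigma-Z$ for large $\tau$.*

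**Proof:** Let $E$ be the closure in $\overline X$ of a metric neighbourhood of $Zz$ of large radius. Then $E\cap\partial X=\partial Z$. For large $\tau$, the rest of the homotopy and the given null-homotopy form a singular disc in $\overline X\setminus E$ bounded by $\Phi\gamma_\tau$. Composing with $\pi_R$ for large $R$ moves this disc into $X\setminus E$ and fixes its boundary.

Now apply $\Psi$, and join $\Psi\Phi\gamma_\tau$ to $\gamma_\tau$ by geodesics of length $O(1)$. If the radius was large enough, the resulting disc lies in $\Sigma-Z$. ∎

**3.4 Lemma.** *If $\partial X$ is locally $n$-connected, then $L$ is $n$-unseparable.*

**Proof:** Suppose not, and take the least $j\le n$ for which $L$ is not $j$-unseparable. Then $j\ge0$, and there are a screen $C$ and a map $f:S^j\to L-C$ which is not null-homotopic. Since $L$ is $(j-1)$-unseparable, Proposition 3.2 is available for $K=S^j$.

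Take $s$ and $\sigma$ as in the definition of a screen. Choose $t\in\sigma$, and put $D=C\setminus\sigma$, $y_i=(st)^i$ and $Z_i=y_iW_C$. Since $Z_i=W_Dy_iW_\sigma$ and $W_\sigma$ is finite, we have $\partial Z_i=\partial W_D$ for all $i$.

The points $y_iz$ stay at bounded distance from a geodesic ray, whose endpoint we call $\xi$. The word distance from $y_i$ to $W_D$ is $2i$. By Proposition A.1(1), $\xi\notin\partial W_D$.

Consider the cubes with bottom $y_i$ whose labels lie outside $C$. Their faces not containing $y_i$ form a copy of $L-C$ in $\Sigma-Z_i$. We claim that its inclusion has a left homotopy inverse.

For a vertex $y\notin Z_i$, take the walls which separate $y$ from $Z_i$ and are not separated from $Z_i$ by another wall. They are dual to edges at the vertex of $Z_i$ nearest to $y$, and their labels span a nonempty simplex $\sigma(y)$ of $L-C$. In a cube of $\Sigma-Z_i$, the simplex of a vertex farthest from $Z_i$ contains those of all other vertices. These simplices therefore carry a map $\Sigma-Z_i\to L-C$. On our copy of $L-C$ this map is homotopic to the identity, which proves the claim.

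Regard $f$ as a map into this copy. For large $i$, Proposition 3.2 gives a rising homotopy of $f$ with limit $f_i:S^j\to\partial X$. The position of each point of the copy is separated from both $1$ and $Z_i$ by a common wall. So the homotopy stays in $\Sigma-Z_i$. By Lemma 3.3, $f_i$ is not null-homotopic in $\partial X\setminus\partial W_D$.

On the other hand, the estimate in Proposition 3.2 shows that the images of the $f_i$ converge to $\xi$. This contradicts local $n$-connectedness at $\xi$. ∎

**Proof of Theorem 2:** Necessity in assertion 1 is Lemma 3.4. From now on let $L$ be $n$-unseparable, and let $j\le n$.

For $\xi\in\partial X$, the sets $U_R=\{\xi':d_X(\pi_R\xi',\pi_R\xi)<1\}$ form a neighbourhood basis. Fix $R$, take $R'$ much larger, and let $f:S^j\to U_{R'}$.

Cone off $\pi_{R'}f$ by geodesics from $\pi_{R'}\xi$, and attach the collar formed by the maps $\pi_\rho f$, $\rho\ge R'$. Composing with $\Psi$ gives a map $\gamma$ of the open $(j+1)$-disc into $\Sigma'$. It satisfies $\|\gamma\|\ge R'-O(1)$, and $\Phi\gamma$ extends continuously by $f$. By convexity of the metric, $\pi_R\gamma$ stays within $O(R/R')$ of $\pi_R\xi$.

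Proposition 3.2 gives an extension $\gamma_\infty:D^{j+1}\to\partial X$ of $f$. For $R'$ large, independently of $f$, its image lies in $U_R$. This proves assertion 1.

For assertion 2, note that $\Sigma'$ is homotopy equivalent to $\Sigma\setminus\{1\}$, and hence to $L$ by geodesic retraction.

Suppose that $L$ is $n$-connected, and let $f:S^j\to\partial X$. Form the collar as above, and fill its inner boundary by a disc in $\Sigma'$. Apply a long concatenation of elementary homotopies, fully on a large compact subdisc, and damped so as to be stationary outside a slightly larger one. By Proposition A.1(3), we can arrange in this way that the norm is at least $H_0$ everywhere. Proposition 3.2 then shows that $f$ is null-homotopic.

Conversely, suppose that $\partial X$ is $n$-connected. Any map $S^j\to\Sigma'$ can be pushed to $\partial X$ by elementary homotopies followed by Proposition 3.2. By Lemma 3.3 with $Z=\{1\}$, it is null-homotopic in $\Sigma'$. Hence $L$ is $n$-connected. ∎

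**Proof of Theorem 1:** For compact metric spaces, local connectedness is equivalent to local $0$-connectedness. A screen with disconnected complement is a virtual factor separator, with $D=C\setminus\sigma$. By Theorem 2, it remains to produce such a screen from a virtual factor separator $C$.

Let $s,t$ be the nonadjacent vertices in the definition of $C$. At most one of them lies in $C$. If one of them lies outside $C$ and is not adjacent to all of $C$, then $C$ is a screen.

Otherwise both lie outside $C$ and are adjacent to all of $C$. Then $C\cup\{s\}$ and $C\cup\{t\}$ are screens. If both had connected complements, the disconnected complex $L-C$ would consist of the two vertices $s,t$. Then $L$ would be a suspension, contrary to assumption. ∎

**3.5 Remark.** For $n\ge1$ it is essential that $\sigma$ be nonempty in the definition of a screen. Let $L$ be the octahedral 2-sphere, and let $D$ be a pair of opposite vertices. Then $L-D$ is a circle, and two nonadjacent vertices are adjacent to all of $D$. Nevertheless $\partial X=S^2$ is locally contractible.

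## Appendix.

Here we prove the geometric facts used above. Assertions 1 and 2 are forms of the quasiconvexity and tracking results of [MRT]. Assertion 4 is a coarse form of the splitting theorem for products, compare [Mo]. The proof of assertion 3 is a doubling argument, in the spirit of the one that [Ś] adapts from Leary.

**A.1 Proposition.**

1. *If $Y\subset W$ is the vertex set of a convex subcomplex of $\Sigma$, then the closed convex hull of $Yz$ lies within $O(1)$ of $Yz$. In particular, each point of $[z,yz]$ lies within $O(1)$ of $pz$ for some $p\le y$.*
2. *If $h\in P(y)$, then $[z,yz]$ passes within $O(1)$ of $pz$ for some $p\le y$ such that $h$ is maximal in $P(p)$.*
3. *If $x\le y$, then $\|x\|\le\|y\|+O(1)$.*
4. *Let $A,B\subset S$ be disjoint, with each vertex of $A$ adjacent to each vertex of $B$. For $a\in W_A$ and $b\in W_B$ we have $\|ab\|=(\|a\|^2+\|b\|^2)^{1/2}+O(1)$.*

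**Proof:** (1) Write $N_R$ for closed $R$-neighbourhoods, and choose $R_0$ with $N_{R_0}(Wz)=X$. Let $V\subset W$ be a half-space, and let $r$ be the reflection in its wall. For a uniform $R$, the intersection of $N_{R_0}(Vz)$ and $N_{R_0}((W\setminus V)z)$ lies in the convex set $N_R(\mathrm{Fix}\,r)$.

The closed set $\widehat V=N_{R_0}(Vz)\cup N_R(\mathrm{Fix}\,r)$ is then convex. Indeed, a geodesic leaving it and returning would meet $N_R(\mathrm{Fix}\,r)$ both before and after the excursion.

Take a point lying in $\widehat V$ for all $V\supset Y$, and take $u\in W$ with $uz$ within $R_0$ of it. If the wall of $r$ separates $u$ from $Y$, then the point lies in $N_R(\mathrm{Fix}\,r)$, so $|u^{-1}ru|=O(1)$. There are only $O(1)$ such reflections. Hence $u$ is within $O(1)$ of $Y$. The last sentence of assertion 1 is the case $Y=\{p:p\le y\}$.

(2) By (1) and connectedness, some point of $[z,yz]$ is within $O(1)$ of both $p'z$ and $p''z$, where $p',p''\le y$ lie on opposite sides of $h$. Take a shortest edge path from $p'$ to $p''$. Let $p$ be the upper end of its edge crossing $h$.

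(3) Let $h_1,\dots,h_k$ be the maximal walls of $P(x)$. They cross pairwise, so their reflections commute. The product $r$ of these reflections is an involution which exchanges the two sides of each $h_i$.

Suppose that a wall separates $1$ from $w$. By (2), the geodesic $[z,wz]$ passes within $O(1)$ of a fixed point of its reflection. So reflecting $w$ increases $\|w\|$ by at most $O(1)$. Applying this $k\le|S|$ times gives $\|ry\|\le\|y\|+O(1)$. Hence
$$\|r\|\le\|y\|+\|ry\|\le2\|y\|+O(1).$$
It remains to show that the midpoint of $[z,rz]$ is within $O(1)$ of $xz$, for then $\|r\|=2\|x\|+O(1)$.

The midpoint is fixed by $r$. By (1), it is within $O(1)$ of $uz$ for some $u\le r$, and so $|u^{-1}ru|=O(1)$. Going from $1$ to $x$ and then to $r$, we see that $P(r)\subset P(x)\cup rP(x)$. Thus any wall $h$ separating $u$ from $x$, other than $h_1,\dots,h_k$, is disjoint from some $h_i$.

Since $x$ is adjacent to $h_i$, the side of $h$ containing $u$ lies entirely on one side of $h_i$. The vertex $ru$ lies on the other side of $h_i$. So $h$ separates $u$ from $ru$. There are $O(1)$ such walls, and hence $|u^{-1}x|=O(1)$.

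(4) By (1), $W_A$ acts cocompactly on a closed convex subset of $X$. Hence there is a minimal nonempty closed convex $W_A$-invariant set $Y$. Every continuous convex $W_A$-invariant function on $Y$ is constant.

Let $b\in W_B$. The distance to $bY$ is constant on $Y$, and the distance to $Y$ is constant on $bY$. By the Sandwich Lemma ([BH], II.2.12), $Y$ and $bY$ are the two ends of a convex product $Y\times[0,d]$. Let $\phi:Y\to Y$ be $b$ followed by the projection to $Y$. It is an isometry commuting with $W_A$, so its displacement function is constant.

Suppose that this constant is positive. Then $W_A$ permutes the oriented axes of $\phi$, and so fixes their common forward endpoint. Being generated by involutions, $W_A$ preserves a Busemann function of that endpoint. This function is convex and nonconstant, a contradiction.

So $\phi$ is the identity. For $o\in Y$ we obtain
$$d_X(o,abo)^2=d_X(a^{-1}o,bo)^2=d_X(o,ao)^2+d_X(o,bo)^2.$$
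Replacing $o$ by $z$ changes each distance by $O(1)$, since there are only finitely many sets $A$. ∎
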